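\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Rigidity at arbitrary mass for the Hartree equation]{Classification of concentrating solutions to the mass-critical Hartree equation at arbitrary mass in $L^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $L^2$ solutions of
\[
iu_t+\Delta u=-(|x|^{-2}*|u|^2)u
\]
in dimensions $d\ge3$. We prove that a solution of any mass concentrates all of its mass, at one point in finite time or at one velocity in infinite time, if and only if it is a pseudo-conformal or Galilean image of a forward global $H^1$ solution of zero energy. This extends the classification of Ma, Miao, and Zheng from the ground-state mass to every mass. It follows from an identity valid for all forward global $L^2$ solutions: the energy, finite or infinite, equals the asymptotic kinetic energy.
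\end{abstract}
\maketitle

\section{Introduction}

\subsection{Setting of the problem}

Let $d\ge3$. We study the focusing mass-critical Hartree equation
\begin{equation}\tag{Hartree}\label{H}
iu_t+\Delta u=-(|x|^{-2}*|u|^2)u,\qquad u(0)=u_0\in L^2(\R^d).
\end{equation}
A solution is a function in $C_tL^2_x\cap L^{2(d+2)/d}_{t,x}$, locally in time, which satisfies Duhamel's formula; see \cite{MMRZ} for the local theory. The mass $M(u)=\|u\|_{L^2}^2$ is conserved. Regularity in $H^1$ persists, and the energy
\[
E(u)=\frac12\int|\nabla u|^2\,dx-\frac14\iint\frac{|u(x)|^2|u(y)|^2}{|x-y|^2}\,dx\,dy
\]
is then conserved as well. We put $E(f)=+\infty$ for $f\in L^2\setminus H^1$. The symmetries include translations, time reversal, the scaling $\lambda^{d/2}u(\lambda^2t,\lambda x)$, Galilean boosts, and the pseudo-conformal transformation
\[
(\mathcal Cu)(t,x)=t^{-d/2}e^{i|x|^2/(4t)}\,\overline{u(1/t,x/t)},\qquad t>0.
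\]

Let $Q$ be the ground state of $\Delta Q-Q+(|x|^{-2}*Q^2)Q=0$. By the sharp Gagliardo--Nirenberg inequality \cite{MXZ}, a nonzero function of zero energy has mass at least $M(Q)$, with equality only for ground states, up to phase, translation and scaling. Ma, Miao, Rosenzweig, and Zheng \cite{MMRZ} proved scattering below $M(Q)$. At the threshold, after the $H^1$ results of \cite{LZ,MXZ}, the following is known.

\begin{theorem}[Ma--Miao--Zheng, \cite{MMZ}]\label{known}
If $M(u)=M(Q)$ and $u$ does not scatter forward in time, then up to symmetries $u$ is $e^{it}Q$ or its pseudo-conformal image.
\end{theorem}

For $d\neq4$, \cite{MMZ} assumes that $Q$ is unique and nondegenerate. These properties have since been proved \cite{FLZ,GY}. The corresponding results for the local NLS are due to Merle \cite{Merle}, Killip, Li, Vi\c san, and Zhang \cite{KLVZ}, and Dodson \cite{Dodson}.

Above $M(Q)$, a non-scattering solution can emit radiation, so failure of scattering is no longer a rigid condition. The solutions in Theorem~\ref{known} emit none, and this property makes sense at every mass.

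\begin{definition}
Let $u\ne0$ be a solution with maximal forward lifespan $[0,T)$. We say that $u$ \emph{concentrates} if, for some $\xi$ or $x_0$ in $\R^d$ and every $\varepsilon>0$,
\[
\lim_{t\to\infty}\int_{|x-2t\xi|>\varepsilon t}|u|^2\,dx=0\quad(T=\infty),\qquad
\lim_{t\to T}\int_{|x-x_0|>\varepsilon}|u|^2\,dx=0\quad(T<\infty).
\]
\end{definition}

For the local NLS, finite-time concentration of the whole mass was studied by Nawa and Tsutsumi \cite{NT} for $H^1$ data of finite variance. Merle and Rapha\"el \cite{MR} classified non-dispersive $H^1$ blowup solutions of mass close to the threshold, under a spectral assumption.

\subsection{Main results}

We make no assumption on the mass, regularity, decay or symmetry of the data.

\begin{theorem}[Classification at arbitrary mass]\label{main1}
Let $d\ge3$, and let $u\neq0$ be an $L^2$ solution with maximal forward lifespan $[0,T)$. Then $u$ concentrates if and only if there is a forward global solution $\Phi$ with
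\[
\Phi(t)\in H^1(\R^d),\qquad E(\Phi)=0,
\]
such that one of the following holds:
\begin{enumerate}
\item $T=\infty$ and $u(t,x)=e^{ix\cdot\xi-it|\xi|^2}\Phi(t,x-2t\xi)$;
\item $T<\infty$ and
\[
u(t,x)=(T-t)^{-d/2}e^{-\frac{i|x-x_0|^2}{4(T-t)}}\,\Phi\Big(\frac1{T-t},\frac{x-x_0}{T-t}\Big).
\]
\end{enumerate}
\end{theorem}

If $M(u)=M(Q)$, then $\Phi$ is a ground-state standing wave, and (1) and (2) are the two alternatives of Theorem~\ref{known}. Theorem~\ref{main1} is a consequence of an identity which holds for every solution.

\begin{theorem}[Energy identity]\label{main2}
Let $d\ge3$ and let $u$ be any $L^2$ solution on $[0,\infty)$. Then
\begin{equation}\label{id}
\mathcal V(u):=\lim_{R\to\infty}\limsup_{t\to\infty}\int\min\Big(\frac{|x|}t,R\Big)^2|u(t,x)|^2\,dx=8E(u_0)
\end{equation}
in $[0,\infty]$. In particular, $u_0\in H^1$ if and only if $\mathcal V(u)<\infty$. If $u$ is any $L^2$ solution on $[0,T)$ with $T<\infty$, then
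\begin{equation}\label{id2}
\lim_{R\to\infty}\limsup_{t\to T}\int\min(|x|,R)^2|u(t,x)|^2\,dx=8T^2E\big(e^{i|x|^2/(4T)}u_0\big).
\end{equation}
\end{theorem}

For example, if the mass of a global $L^2$ solution splits into portions $m_k$ with asymptotic velocities $2\xi_k$, $1\le k\le n$, then the solution lies in $H^1$ and has energy $\frac12\sum m_k|\xi_k|^2$.

For a subgroup $\mathcal G\subset O(d)$ and a character $\sigma$ of $\mathcal G$, let $\mathcal S$ be the class of functions with $f\circ g=\sigma(g)f$ for all $g\in\mathcal G$. Set
\[
M_{\mathcal S}=\inf\{M(f):0\ne f\in\mathcal S\cap H^1,\ E(f)\le0\}.
\]

\begin{corollary}\label{cor}
\begin{enumerate}
\item If $u_0\in\mathcal S$ and $u$ concentrates, then $M(u)\ge M_{\mathcal S}$. If equality holds, then $\Phi$ is a standing wave.
\item Let $u\ne0$, of any mass, be almost periodic modulo symmetries on its maximal forward lifespan. If $|u(t)|$ is even in $x$, then $u$ concentrates.
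\end{enumerate}
\end{corollary}

The class of odd functions contains no ground state, so there part (1) gives an explicit classification above $M(Q)$.

\begin{remark}
One cannot replace ``zero energy'' by ``standing wave'' in Theorem~\ref{main1}. The parabolic multisolitons constructed by G\'omez, Schmid, and Wu \cite{GSW} for $d=4$ concentrate and are not solitary waves. We do not decide whether $\Phi$ must be a standing wave when its mass is slightly above $M(Q)$.

At mass $M(Q)$, concentration is equivalent to the failure of forward scattering, by Theorem~\ref{known}. For even data this also follows from Corollary~\ref{cor}(2), since such solutions are almost periodic \cite[Section~2]{MMZ}. We do not reprove the equivalence without symmetry. Our proofs use neither Theorem~\ref{known} nor any property of $Q$.
\end{remark}

\subsection{Outline of the proof}

The main assertion is that $\mathcal V(u)<\infty$ implies $u_0\in H^1$. After a pseudo-conformal transformation and a rescaling, the solution lives on $(0,T]$ and has small mass outside the unit ball. Nothing is known about it inside the ball, where it may be arbitrarily singular as $t\to0$.

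\subsubsection*{Exterior estimates.}
We first bound the Strichartz norms outside a larger ball, by splitting into incoming and outgoing waves on half-spaces. The splitting goes back to Enss \cite{Enss}. For $H^1$ solutions of the local NLS, related exterior bounds, also obtained by absorption over nested regions, are due to Liu \cite{Liu} and L.~Zhang \cite{Zhang}. The inequality $\mathcal V(u)\le8E(u_0)$ then follows from Liu's continuity argument for the localized virial identity of Ogawa and Tsutsumi \cite{OT}.

\subsubsection*{Returning radiation.}
The radiation emitted near $t=0$ may have infinite energy, and the exterior potential could scatter some of it back into the ball. We show that only finite energy returns. Precisely, the commutator of the exterior Duhamel operator with a time cutoff gains one derivative. The reason is that a wave emitted from a ball is regular in the angular variables, and so obeys better Strichartz estimates. These pass to the equation with potential through non-admissible inhomogeneous estimates, as in Kato \cite{Kato}.

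\subsubsection*{Localized energy.}
It follows that the energy flux out of the ball is positive up to lower order terms. The virial identity bounds the time average of the energy inside the ball. Together these facts bound the energy at time $T$.

\subsection{Organization of the paper}
Section~\ref{S2} collects notation and standard estimates. Section~\ref{S3} contains the exterior estimates, and Section~\ref{S4} proves \eqref{id} in $H^1$. The commutator estimate is proved in Section~\ref{S5}, and the bound for the localized energy in Section~\ref{S6}. Section~\ref{S7} completes the proofs.

\section{Notation and useful lemmas}\label{S2}

\subsection{Notation}
We write $K=|x|^{-2}$, $\rho=|u|^2$, $V=K*\rho$, $j_\psi=\operatorname{Im}(\bar\psi\nabla\psi)$, and
\[
\cL_W=i\partial_t+\Delta+W,\quad \cL=\cL_0,\quad J_s=x+2i(t-s)\nabla,\quad 2^*=\tfrac{2d}{d-2},\quad 2_*=\tfrac{2d}{d+2}.
\]
Let $B_k=\{|x|<k\}$ and $\Omega_k=\{|x|>k\}$. The smooth function $0\le\chi_k\le1$ is supported in $\Omega_k$ and equals one near $\overline{\Omega_{k+1}}$. In $L^qL^r$ the first exponent refers to time. Implicit constants may depend on $d$, on an upper bound for the mass, and on fixed cutoffs.

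\subsection{Some analysis tools}
On a time interval of length at most one containing $t_0$, the endpoint Strichartz estimate \cite{KT} gives
\begin{equation}\label{str}
\|\psi\|_{L^\infty L^2\cap L^2L^{2^*,2}}\lesssim\|\psi(t_0)\|_{L^2}+\|\cL\psi\|_{L^1L^2+L^2L^{2_*}},
\end{equation}
where $L^{2^*,2}$ is the Lorentz space. For a solution of \eqref{H}, the left side is finite on compact intervals. Let $\varphi\in C_c^\infty$, let $\cL\psi=g+\varphi f$, and let $(q,r)$, $(\tilde q,\tilde r)$ be admissible pairs with $q,\tilde q>2$. Local smoothing \cite{CS,KPV} and the Christ--Kiselev lemma \cite{CK} give $\psi\in C_tL^2$ and
\begin{equation}\label{ls}
\|\psi\|_{L^qL^r}+\|\varphi\psi\|_{L^2H^{1/2}}\lesssim\|\psi(t_0)\|_{L^2}+\|g\|_{L^{\tilde q'}L^{\tilde r'}}+\|f\|_{L^2H^{-1/2}}.
\end{equation}

Convolution with $\nabla K$ maps $L^r$ to $L^{\tilde r}$ when $\frac1{\tilde r}=\frac1r-\frac{d-3}d$ and $1<r,\tilde r<\infty$. For $d=3$ it is a singular integral. Together with the Hardy--Littlewood--Sobolev and Lorentz--H\"older inequalities, this gives
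\begin{equation}\label{hls}
\begin{gathered}
\|K*|g|^2\|_{L^\infty}+\|\nabla K*|g|^2\|_{L^d}\lesssim\|g\|_{L^{2^*,2}}^2,\\
\|(K*|g|^2)g\|_{L^{2_*}}\lesssim\|g\|_{L^2}^2\|g\|_{L^{2^*}}.
\end{gathered}
\end{equation}
If $H$ is $\R^d$, a half-space, or some $\Omega_k$, Sobolev's inequality gives, for $g\in L^2$,
\begin{equation}\label{sob}
\|g\|_{L^{2^*}(H)}\lesssim\|\nabla g\|_{L^2(H)},\qquad |t-s|\,\|g\|_{L^{2^*}(H)}\lesssim\|J_sg\|_{L^2(H)}.
\end{equation}

Let $a$ be smooth and constant near infinity, and let $I_a=\int a\rho$. For a solution which is locally in $H^1$, we have $I_a'=2\int\nabla a\cdot j_u$ and
\begin{equation}\label{vir}
I_a''=4\int a_{kl}\partial_ku\,\partial_l\bar u-\int\rho\,\Delta^2a-2\iint\frac{(\nabla a(x)-\nabla a(y))\cdot(x-y)}{|x-y|^4}\rho(x)\rho(y).
\end{equation}

We also use a standard iteration lemma \cite{Gia}.

\begin{lemma}\label{iter}
Let $g\ge0$ be bounded on $[a_0,a_0+\ell]$. Suppose that $g(a')\le\frac12g(a)+L(a'-a)^{-4}$ whenever $a<a'$ lie in this interval. Then $g(a_0+\ell)\lesssim_\ell L$.
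\end{lemma}
\begin{proof}
Iterate along the points $a_0+\ell(9/10)^n$, and note that $(10/9)^4<2$.
\end{proof}

\section{Exterior estimates}\label{S3}

In this section $I=[t_0,t_1]$, $|I|\le1$, and $H_a=\{x\cdot e>a\}$ for a unit vector $e$.

\begin{lemma}\label{half}
Let $0<\delta\le1$, and let $\psi\in C(I;L^2)$ solve $\cL\psi=G$ in $I\times H_a$. Then
\begin{align*}
\|\psi\|_{L^\infty L^2\cap L^2L^{2^*,2}(H_{a+\delta})}\lesssim{}&\|\psi(t_0)\|_{L^2(H_a)}+\|\psi(t_1)\|_{L^2(H_a)}\\
&+\|G\|_{L^1L^2+L^2L^{2_*}(H_a)}+\delta^{-4}\|\psi\|_{L^1L^2(H_a)}.
\end{align*}
With $G$ measured in $L^1L^2$, the same bound holds for $\|\varphi\psi\|_{L^2H^{1/2}}$ for each $\varphi\in C_c^\infty(H_{a+\delta})$, with a constant depending on $\varphi$.
\end{lemma}
\begin{proof}
We may take $a=0$ and $e=e_1$. Choose cutoffs $\kappa_1(x_1)$ and $\kappa_2(x_1)$ at scale $\delta$, which increase from $0$ to $1$ inside $(0,\delta/3)$ and $(2\delta/3,\delta)$ respectively. Then
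\[
\cL(\kappa_1\psi)=\kappa_1G+f,\qquad f=2\partial_1(\kappa_1'\psi)-\kappa_1''\psi.
\]
Let $P_\pm$ be the Fourier projections to $\pm\xi_1>0$, and set
\[
\psi_2=-i\int_{t_0}^te^{i(t-s)\Delta}P_-f\,ds-i\int_{t_1}^te^{i(t-s)\Delta}P_+f\,ds,\qquad\psi_1=\kappa_1\psi-\psi_2.
\]
We have $\cL\psi_1=\kappa_1G$, $P_-\psi_1(t_0)=P_-\kappa_1\psi(t_0)$, and $P_+\psi_1(t_1)=P_+\kappa_1\psi(t_1)$. Thus \eqref{str} and \eqref{ls} bound $\psi_1$ as required.

For $t\ge0$ and $b>0$, rotating the contour to $\arg\xi=3\pi/4$ gives
\[
\Big|\int_{-\infty}^0\xi^ke^{ib\xi-it\xi^2}\,d\xi\Big|\lesssim_kb^{-k-1}.
\]
The same holds for the integral over $(0,\infty)$ when $t\le0$. Hence $\partial_1^ke^{it\partial_1^2}P_\mp$, for $\pm t\ge0$, maps $L^2(0,\delta/3)$ to $L^2(2\delta/3,\infty)$ with Hilbert--Schmidt norm $O(\delta^{-k})$. The flow in the other variables is unitary, so
\[
\|\partial_1^k\psi_2\|_{L^\infty L^2(H_{2\delta/3})}\lesssim\delta^{-k-2}\|\psi\|_{L^1L^2(H_0)},\qquad k=0,1.
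\]
Since $\cL(\kappa_2\psi_2)=[\Delta,\kappa_2]\psi_2$, the estimates \eqref{str} and \eqref{ls} bound $\kappa_2\psi_2$ by $\delta^{-4}\|\psi\|_{L^1L^2(H_0)}$. Finally, $\psi=\psi_1+\kappa_2\psi_2$ on $H_\delta$.
\end{proof}

\begin{lemma}\label{small}
There is $\eta_0>0$ with the following property. If $u$ is a solution on $I$ and $\|u\|_{L^\infty L^2(\Omega_1)}\le\eta\le\eta_0$, then $\|u\|_{L^2L^{2^*,2}(\Omega_2)}\lesssim\eta$. Moreover, for any function $0\le\omega\le1$,
\begin{equation}\label{Vsmall}
\|K*(\omega\rho)\|_{L^1L^\infty(\Omega_3)}+\|\nabla K*(\omega\rho)\|_{L^1L^d(\Omega_3)}\lesssim\eta^2+|I|.
\end{equation}
\end{lemma}
\begin{proof}
Let $g(a)=\|u\|_{L^2L^{2^*,2}(H_a)}$ for $1\le a\le3/2$. On $H_{a+\delta}$ we have $V\le K*(1_{H_a}\rho)+M(u)\delta^{-2}$. Lemma~\ref{half} and \eqref{hls} give
\[
g(a+2\delta)\lesssim\eta^2g(a)+\delta^{-4}\eta.
\]
Thus $g(3/2)\lesssim\eta$ by Lemma~\ref{iter}. Finitely many half-spaces $H_{3/2}$ cover $\Omega_2$, which proves the first claim. For \eqref{Vsmall}, apply \eqref{hls} to the part of $\omega\rho$ in $\Omega_2$. The remaining part produces a potential which is $O(|x|^{-2})$ on $\Omega_3$, with gradient $O(|x|^{-3})$.
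\end{proof}

\begin{lemma}\label{obs}
There is $\varepsilon_0>0$ with the following property. Let $\psi\in C(I;L^2)$ satisfy
\[
\|\cL\psi\|_{L^1L^2(H)}\le\varepsilon_0\|\psi\|_{L^\infty L^2(H)}
\]
for every half-space $H\subset\Omega_k$. Then, for $\varphi\in C_c^\infty(\Omega_{k+1})$,
\[
\|\psi\|_{L^\infty L^2(\Omega_{k+1})}+\|\varphi\psi\|_{L^2H^{1/2}}\lesssim_{k,\varphi}\|\psi(t_0)\|_{L^2(\Omega_k)}+\|\psi(t_1)\|_{L^2(\Omega_k)}+\|\psi\|_{L^1L^2(\Omega_k)}.
\]
\end{lemma}
\begin{proof}
Apply Lemmas~\ref{half} and~\ref{iter} to $g(a)=\|\psi\|_{L^\infty L^2(H_a)}$ on $[k,k+\frac14]$. Then apply Lemma~\ref{half} once more with $\delta=\frac14$, and cover $\Omega_{k+1}$ by finitely many half-spaces $H_{k+1/2}$.
\end{proof}

\section{The energy identity in $H^1$}\label{S4}

\begin{proposition}\label{H1}
The identity \eqref{id} holds when $u_0\in H^1$.
\end{proposition}
\begin{proof}
Here constants may depend on $u$. Let $\alpha$ be smooth, concave and nondecreasing, with $\alpha(s)=s$ for $s\le9$ and $\alpha$ constant for $s\ge16$. Put $a_R=R^2\alpha(|x|^2/R^2)$ and $I_R=I_{a_R}$. Then
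\[
\min(|x|,3R)^2\le a_R\le\min(|x|,4R)^2,\qquad \nabla^2a_R\le2\,\mathrm{Id}.
\]
By \eqref{vir},
\begin{equation}\label{virR}
I_R''=16E(u)-\mathcal D_R+O\big(R^{-2}+\|V\|_{L^\infty(\Omega_{3R})}\big),
\end{equation}
where $8\|\nabla u\|^2_{L^2(\Omega_{4R})}\le\mathcal D_R\lesssim\|\nabla u\|_{L^2(\Omega_{3R})}^2$.

\textbf{Step 1: the upper bound.}
Fix $A\ge1$ with $16|E(u)|<\eta_0^2A^2$, and let $R=A\tau$ with $\tau$ large. By dominated convergence, $I_R(0)=o(R^2)$ and $I_R'(0)=o(R)$. As long as $t\le\tau$ and $I_R\le\eta_0^2R^2$ on $[0,t]$, the rescaled Lemma~\ref{small} shows that the error in \eqref{virR} has norm $O(1)$ in $L^1(0,t)$. Then $I_R(t)\le8|E(u)|\tau^2+o(\tau^2)$. By continuity this situation persists up to $t=\tau$, and
\begin{equation}\label{virint}
I_{A\tau}(\tau)+\int_0^\tau(\tau-s)\mathcal D_{A\tau}(s)\,ds=8E(u)\tau^2+o(\tau^2),\qquad\tau\to\infty.
\end{equation}
In particular $\mathcal V(u)\le8E(u)$, and
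\begin{equation}\label{avg}
\int_{\tau/4}^{\tau/2}\|\nabla u(s)\|^2_{L^2(\Omega_{16As})}\,ds\lesssim\tau.
\end{equation}

\textbf{Step 2: the lower bound.}
By \eqref{virint}, it suffices to prove
\begin{equation}\label{tight}
\lim_{R\to\infty}\limsup_{s\to\infty}\|\nabla u(s)\|_{L^2(\Omega_{Rs})}=0.
\end{equation}
Let $\tilde u(t,x)=\lambda^{d/2}(\mathcal Cu)(\lambda^2t,\lambda x)$ and $\psi=J_0\tilde u$. With $s=1/(\lambda^2t)$,
\[
\|\tilde u(t)\|_{L^2(\Omega_R)}=\|u(s)\|_{L^2(\Omega_{\lambda Rs})},\qquad
\|\psi(t)\|_{L^2(\Omega_R)}=\tfrac2\lambda\|\nabla u(s)\|_{L^2(\Omega_{\lambda Rs})}.
\]
Take $\lambda\ge16A$ large and then $T$ small. By Step 1, $\|\tilde u(t)\|_{L^2(\Omega_1)}$ is as small as we wish on $(0,T]$. By \eqref{avg}, $\psi\in L^1((0,T);L^2(\Omega_1))$, and $\psi(t_n)$ is bounded in $L^2(\Omega_1)$ along a sequence $t_n\to0$.

With $\tilde V=K*|\tilde u|^2$ we have $\cL\psi=-\tilde V\psi-2it\tilde u\nabla\tilde V$. By \eqref{Vsmall} and \eqref{sob}, Lemma~\ref{obs} applies on $[t_n,T]$ with $k=3$. Letting $n\to\infty$, we obtain $\psi\in L^\infty L^2(\Omega_4)\cap L^2H^{1/2}_{\rm loc}(\Omega_4)$ on $(0,T]$. Hence $\cL(\chi_5\psi)$ is the sum of a term in $L^1L^2$ and a compactly supported term in $L^2H^{-1/2}$. By \eqref{ls}, $\chi_5\psi(t)$ converges in $L^2$ as $t\to0$. This proves \eqref{tight}.
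\end{proof}

\section{A commutator estimate}\label{S5}

We work on $[0,T]$ with $T\le1$. Fix $\varphi_*\in C_c^\infty$ equal to one on $B_{20}$. Let $D$ be the space of $f\in L^2H^{-1/2}$ with spatial support in $\operatorname{supp}\varphi_*$. Define
\begin{gather*}
\|\psi\|_X=\|\langle x\rangle^{-1}\psi\|_{L^\infty L^2}+\|\varphi_*\psi\|_{L^2H^{1/2}},\\
Y=L^5L^p,\qquad S=L^{10/3}L^b,\qquad\mathcal W=L^2L^{2d/3},\\
\tfrac1p=\tfrac12-\tfrac9{10d},\qquad\tfrac1b=\tfrac12-\tfrac3{5d},\qquad m=\tfrac{5d}9.
\end{gather*}
The pair defining $S$ is admissible, and $Y$ has the scaling of $\dot H^{1/2}$. H\"older's inequality and the mapping property of $\nabla K$ give
\begin{equation}\label{hold}
\begin{gathered}
\|gh\|_{S'}\le\|g\|_{\mathcal W}\|h\|_Y,\qquad\|gh\|_{Y'}\le\|g\|_{L^{5/3}L^m}\|h\|_Y,\\
\|\nabla K*(gh)\|_{\mathcal W}\lesssim\|g\|_S\|h\|_Y.
\end{gathered}
\end{equation}
Let $W$ be a real potential with
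\[
[W]:=\|W\|_{L^1L^\infty\cap L^{10}L^m}+\|\nabla W\|_{L^1L^d\cap L^{5/3}L^m}<\infty.
\]
In this section constants may depend on an upper bound for $[W]$, but not on $T$. By \eqref{hls} and the Hardy--Littlewood--Sobolev inequality,
\begin{equation}\label{Wclass}
[K*|g|^2]+\|K*|g|^2\|_{L^2L^d}\lesssim\|g\|^2_{L^\infty L^2\cap L^2L^{2^*,2}}.
\end{equation}

Let $U(t,s)$ be the unitary propagator of $\cL_W$, and let $Zf=-i\int_0^tU(t,s)f(s)\,ds$, so that $\cL_WZf=f$. We write $Z_0$ when $W=0$. By Gronwall's inequality, \eqref{ls} holds with $\cL_W$ in place of $\cL$. It also holds with one more derivative on both sides, because
\[
\|W\psi\|_{H^1}\lesssim(\|W\|_{L^\infty}+\|\nabla W\|_{L^d})\|\psi\|_{H^1}.
\]
Let $(5,p_1)$ be admissible. Interpolating these two bounds and using $H^{1/2,p_1}\subset L^p$, we get
\begin{equation}\label{ZY}
\|Zf\|_Y\lesssim\|f\|_{L^2_{t,x}},\qquad f\in D.
\end{equation}
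Next, $\psi=U(t,s)h$ satisfies $\cL_WJ_s\psi=-2i(t-s)\psi\nabla W$. By \eqref{sob} and Gronwall's inequality, $\|J_s\psi\|_X\lesssim\|xh\|_{L^2}$. Also $\|x\psi\|_X\lesssim\|h\|_{L^2}$. Subtracting, and then using Minkowski's inequality, we obtain
\begin{equation}\label{crude}
\|(t-s)\nabla U(t,s)h\|_X\lesssim\|\langle x\rangle h\|_{L^2},\qquad\|\nabla[t,Z]f\|_X\lesssim\|f\|_{L^1L^2}\quad(f\in D).
\end{equation}

The second bound in \eqref{crude} is not enough, since our sources will only lie in $D$. The next lemma supplies the missing information.

\begin{lemma}\label{flat}
We have
\begin{gather}
\|tU(t,0)z_0+[t,Z]f\|_Y\lesssim T^{1/2}\big(\|\langle x\rangle z_0\|_{L^2}+\|f\|_D\big),\label{flat1}\\
\|[t,Z]g\|_X\lesssim T^{1/2}\|g\|_{Y'}.\label{flat2}
\end{gather}
\end{lemma}
\begin{proof}
By density we may take $z_0$ and $f$ smooth and compactly supported, with $\|\langle x\rangle z_0\|_{L^2}+\|f\|_D=1$. Set
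\[
z=U(t,0)z_0+Zf,\qquad\zeta=tz-Z(tf),\qquad w=xz+2i\nabla\zeta.
\]
Thus $\zeta$ is the function in \eqref{flat1}. It lies in $C_tH^1\subset Y$. A direct computation gives
\begin{equation}\label{weq}
\cL_W\zeta=iz,\quad\zeta(0)=0,\qquad\cL_Ww=xf-2i\zeta\nabla W,\quad w(0)=xz_0.
\end{equation}

\textbf{Step 1: a Strichartz estimate in polar coordinates.}
Let $\Sigma_r$ be the sphere of radius $r$ with its surface measure. Write $L^a_rL^c_\sigma$ for the space with norm $\big\|\,\|g\|_{L^c(\Sigma_r)}\big\|_{L^a(dr)}$. Define $c$ by $(d-1)(\frac1c-\frac1p)=\frac12$, so that $2\le c\le p$ for $d\ge3$. We claim that
\begin{equation}\label{polar}
\|e^{it\Delta}h\|_{\mathcal M}\lesssim\|h\|_{L^2},\qquad\mathcal M=L^5_tL^p_rL^c_\sigma.
\end{equation}
It suffices to prove this on a narrow cone $\mathcal O$. For $x=r\omega$ and $y=r'\omega'$, the kernel of $e^{it\Delta}$ is a constant times
\[
|t|^{-d/2}e^{i(r^2+r'^2)/(4t)}e^{-irr'\omega\cdot\omega'/(2t)}.
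\]
On a small cap, the phase $\omega\cdot\omega'$ has nondegenerate mixed Hessian. By H\"ormander's $L^2$ estimate for oscillatory integrals \cite{Hor}, this kernel maps $L^2(\Sigma_{r'}\cap\mathcal O)$ to $L^2(\Sigma_r\cap\mathcal O)$ with norm
\[
\lesssim|t|^{-d/2}(rr')^{\frac{d-1}2}(rr'/|t|)^{-\frac{d-1}2}=|t|^{-1/2}.
\]
So $1_{\mathcal O}e^{it\Delta}1_{\mathcal O}$ maps $L^1_rL^2_\sigma$ to $L^\infty_rL^2_\sigma$ with norm $O(|t|^{-1/2})$. Interpolate this with the usual $L^2\to L^2$ and $L^1\to L^\infty$ bounds. The resulting norm from $L^{p'}_rL^{c'}_\sigma$ to $L^p_rL^c_\sigma$ is $O(|t|^{-\gamma})$, where
\[
\gamma=\tfrac12-\tfrac1p+(d-1)(\tfrac12-\tfrac1c)=\tfrac25.
\]
The $TT^*$ argument and fractional integration in time give \eqref{polar}.

\textbf{Step 2: the case $W=0$.}
By \eqref{weq}, \eqref{polar}, dual local smoothing and the Christ--Kiselev lemma,
\[
\|z\|_{\mathcal M}+\|w\|_{\mathcal M}\lesssim1,\qquad\|\zeta\|_{\mathcal M}\lesssim T.
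\]
The same bounds hold in $L^5L^{p_1}$. The vector $xz$ is radial, so the tangential gradient satisfies $|\nabla_\sigma\zeta|\le|w|$. For $r\ge1$, the Gagliardo--Nirenberg inequality on $\Sigma_r$ therefore gives
\[
\|\zeta\|_{L^p(\Sigma_r)}^2\lesssim\|\zeta\|_{L^c(\Sigma_r)}\big(\|w\|_{L^c(\Sigma_r)}+\|\zeta\|_{L^c(\Sigma_r)}\big).
\]
On $B_1$ we have $|\nabla\zeta|\le|w|+|z|$ and $\|\zeta\|_{L^p}^2\lesssim\|\zeta\|_{L^{p_1}}\|\zeta\|_{W^{1,p_1}}$. H\"older's inequality now yields $\|\zeta\|_Y\lesssim T^{1/2}$.

\textbf{Step 3: general $W$.}
Let $\zeta_0$ be the function of Step 2 with the same $z_0$ and $f$. Duhamel's formula gives
\[
\zeta=\zeta_0-[t,Z_0](Wz)-Z_0(W\zeta).
\]
We have $\|e^{it\Delta}\|_{L^{p'}\to L^p}\lesssim|t|^{-9/10}$ and $\frac1{p'}=\frac1m+\frac1p$, and the pair $(\frac{20}9,p)$ is admissible. Hence
\begin{gather*}
\|[t,Z_0](Wz)\|_Y\lesssim T^{3/10}\|Wz\|_{L^1L^{p'}}\le T^{3/4}\|W\|_{L^{10}L^m}\|z\|_{L^{20/9}L^p}\lesssim T^{3/4},\\
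\|Z_0(W\zeta)\|_Y\lesssim\|W\zeta\|_{L^{10/3}L^{p'}}\le\|W\|_{L^{10}L^m}\|\zeta\|_Y.
\end{gather*}
Divide $[0,T]$ into boundedly many intervals on which $\|W\|_{L^{10}L^m}$ is small. Absorbing the last term on each interval in turn gives \eqref{flat1}.

Up to sign, the adjoint of $[t,Z]$ is the same commutator for the time-reversed equation. Pair $[t,Z]g$ with $\varphi_*h$ for $h\in L^2H^{-1/2}$, and with $\langle x\rangle^{-1}h$ at a fixed time for $h\in L^2$. Then \eqref{flat1} gives \eqref{flat2}.
\end{proof}

A \emph{time cutoff} is a function $\vartheta(t)=\vartheta_0(t/T)$, where $0\le\vartheta_0\le1$ is a fixed smooth function which vanishes on $(-\infty,0]$ and equals one near $[1,\infty)$. Write $\vartheta'(t)=\int e^{i\lambda t}\mu(\lambda)\,d\lambda$, so that $\|\mu\|_{L^1}\lesssim T^{-1}$. Since $\vartheta(t)-\vartheta(s)=(t-s)\int_0^1\vartheta'(\nu t+(1-\nu)s)\,d\nu$,
\begin{equation}\label{transfer}
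[\vartheta,Z]f=\int_{\R}\int_0^1e^{i\lambda\nu t}[t,Z]\big(e^{i\lambda(1-\nu)t}f\big)\,\mu(\lambda)\,d\nu\,d\lambda.
\end{equation}
Thus each of our bounds for $[t,Z]$ holds for $[\vartheta,Z]$ with an extra factor $T^{-1}$.

\begin{proposition}[Commutator estimate]\label{comm}
For a time cutoff $\vartheta$ and $f\in D$,
\[
\|\nabla[\vartheta^2,Z]f\|_X\lesssim\big(T^{-1}+T^{-1/2}\|\vartheta\nabla W\|_{\mathcal W}\big)\|f\|_D+T^{-1/2}\|\vartheta f\|_{L^2_{t,x}}.
\]
\end{proposition}
\begin{proof}
Write $[\vartheta^2,Z]f=\vartheta[\vartheta,Z]f+[\vartheta,Z](\vartheta f)$. The second term is bounded by \eqref{crude} and \eqref{transfer}. For the first, by \eqref{transfer} and density, it suffices to prove for smooth $f$ and $\zeta=[t,Z]f$ that
\begin{equation}\label{comm1}
\|\vartheta\nabla\zeta\|_X\lesssim\big(1+T^{1/2}\|\vartheta\nabla W\|_{\mathcal W}\big)\|f\|_D.
\end{equation}
By \eqref{weq},
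\[
\vartheta\nabla\zeta=\tfrac1{2i}\vartheta\big(Z(xf)-xZf\big)-Z(\vartheta\zeta\nabla W)-[\vartheta,Z](\zeta\nabla W).
\]
The first term has $X$ norm $O(\|f\|_D)$ by \eqref{ls}. By \eqref{ls}, \eqref{hold} and \eqref{flat2}, the other two satisfy
\[
\|Z(\vartheta\zeta\nabla W)\|_X\lesssim\|\vartheta\nabla W\|_{\mathcal W}\|\zeta\|_Y,\qquad
\|[\vartheta,Z](\zeta\nabla W)\|_X\lesssim T^{-1/2}\|\zeta\|_Y.
\]
Now \eqref{flat1} gives \eqref{comm1}.
\end{proof}

\section{Estimate of the localized energy}\label{S6}

\begin{theorem}\label{local}
There is $0<\eta<1$, depending only on $d$ and an upper bound for the mass, with the following property. Let $u$ be a solution on $(0,T]$, with $T\le\eta^2$. Suppose that, for some $L\geq1$,
\begin{gather}
\sup_{0<t\le T}\|u(t)\|_{L^2(\Omega_1)}\le\eta,\label{h1}\\
\limsup_{t\to0}\int\min(|x|,R)^2|u(t)|^2\,dx\le1\quad\text{for all }R>0,\label{h2}\\
\|u(T)\|_{L^2(\{|u(T)|>LT^{-d/2}\})}\le\eta.\label{h3}
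\end{gather}
Then $u(T)\in H^1(B_{10})$ and $\|\nabla u(T)\|_{L^2(B_{10})}\lesssim_LT^{-1}$.
\end{theorem}

\begin{proof}
Apart from Step 2, which is qualitative, implicit constants do not depend on $\eta$, $T$ or $L$.

\textbf{Step 1: the exterior part of $u$.}
Lemma~\ref{small} applies on every compact subinterval of $(0,T]$. So does Lemma~\ref{obs}, with $\psi=u$ and $k=3$. Hence $\|\varphi u\|_{L^2H^{1/2}}\lesssim1$ for each fixed $\varphi\in C_c^\infty(\Omega_4)$. For $k=3$ and $k=6$, set
\[
W_k=\chi_kV,\qquad v_k=\chi_{k+1}u,\qquad f_k=[\Delta,\chi_{k+1}]u.
\]
Then $\cL_{W_k}v_k=f_k$ and $\|f_k\|_D\lesssim1$. Splitting $\rho$ as in the proof of Lemma~\ref{small} and using \eqref{Wclass}, we get $[W_k]\lesssim1$. Thus $v_k$ extends to $C([0,T];L^2)$, and \eqref{h2} gives $\|\langle x\rangle v_k(0)\|_{L^2}\lesssim1$.

Let $U_k$ and $Z_k$ correspond to $W_k$. For any time cutoff $\vartheta$,
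\begin{equation}\label{dec}
\vartheta v_k=\vartheta U_k(t,0)v_k(0)+[\vartheta,Z_k]f_k+Z_k(\vartheta f_k).
\end{equation}
Since $\vartheta\lesssim t/T$, the estimates \eqref{flat1}, \eqref{transfer} and \eqref{ZY} give
\begin{equation}\label{vY}
\|\vartheta v_3\|_Y\lesssim T^{-1/2}+\|\vartheta f_3\|_{L^2_{t,x}}.
\end{equation}

\textbf{Step 2: local regularity.}
Let $\kappa(t)$ be smooth, equal to $1$ on $[0,T/20]$ and to $0$ on $[T/10,T]$. Put $\tilde u=\kappa v_3+(1-\kappa)u$. Let $\tilde W=W_3$ for $t<T/20$, and $\tilde W=V$ afterwards. Then $[\tilde W]<\infty$ and
\[
\cL_{\tilde W}\tilde u=\tilde f:=\kappa f_3+i\kappa'(v_3-u)\in D,\qquad\tilde f=0\ \text{ for }t\ge T/10.
\]
Let $\tilde U$ and $\tilde Z$ correspond to $\tilde W$, and consider the operator
\[
f\mapsto\varphi_*\int_0^{T/10}\tilde U(t,s)\varphi_*f(s)\,ds,\qquad t\in[T/5,T].
\]
By \eqref{crude}, both it and its adjoint map $L^2L^2$ to $L^2H^{3/2}$. By duality and interpolation it maps $L^2H^{-1/2}$ to $L^2H^1$. The term $\tilde U(t,0)v_3(0)$ is also covered by \eqref{crude}. Hence $\varphi_*u\in L^2([T/5,T];H^1)$.

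Let $\vartheta_1$ be a time cutoff which vanishes on $[0,T/4]$ and equals one on $[T/3,T]$. Then $\vartheta_1v_3\in Y$ by \eqref{vY}, and \eqref{ZY} gives
\[
\vartheta_1(u-v_3)=\tilde Z\big(i\vartheta_1'(u-v_3)-\vartheta_1f_3\big)\in Y.
\]
So $\vartheta_1u\in Y$, and $\vartheta_1\nabla\tilde W\in\mathcal W$ by \eqref{hold}. Since $\vartheta_1\tilde f=0$,
\[
\vartheta_1^2u=\vartheta_1^2\tilde U(t,0)v_3(0)+[\vartheta_1^2,\tilde Z]\tilde f.
\]
By \eqref{crude} and Proposition~\ref{comm}, $\vartheta_1^2\nabla u\in X$. Finally, $\vartheta_1^2(1-\chi_{18})u$ solves the equation for $\cL_{\tilde W}$ with a compactly supported source in $L^2H^{1/2}$. We conclude that, on $[T/3,T]$,
\begin{equation}\label{qual}
\nabla u\in X,\qquad u\in C_tH^1(B_{18}).
\end{equation}
All quantities in the remaining steps are therefore finite.

\textbf{Step 3: removing the early radiation.}
Fix a time cutoff $\vartheta$ which vanishes on $[0,T/2]$, and put $\theta=\vartheta^2$. Define
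\[
z=Z_6(\theta f_6),\qquad\mathcal R=\theta v_6-z,\qquad
\Lambda=T^{-1}+T^{-1/2}\|\vartheta\nabla u\|_{L^2_{t,x}(4<|x|<12)}.
\]
By \eqref{qual}, $z\in C_tH^1$ and $\nabla z\in X$. On $\Omega_8$ we have $\theta u=z+\mathcal R$ and $\cL_Vz=0$.

For $k=3,6$ we have $\|\vartheta f_k\|_{L^2_{t,x}}\lesssim T^{1/2}\Lambda$. By \eqref{vY}, $\|\vartheta u\|_{Y(\Omega_5)}\lesssim T^{1/2}\Lambda$. On $\Omega_6$,
\[
\nabla V=\nabla K*(1_{\Omega_5}\rho)+O(|x|^{-3}),
\]
and $V\nabla\chi_6$ is bounded in $\mathcal W$ by \eqref{Wclass}. So \eqref{hold} gives $\|\vartheta\nabla W_6\|_{\mathcal W}\lesssim T^{1/2}\Lambda$. Now \eqref{dec} with $\theta$ in place of $\vartheta$, together with \eqref{crude} and Proposition~\ref{comm}, yields
\begin{equation}\label{rem}
\|\nabla\mathcal R\|_X\lesssim\Lambda.
\end{equation}

Let $\phi=\chi_{10}$ and $\omega=1-\phi$. Fix $\varphi\in C_c^\infty(\{9<|x|<13\})$ equal to one near $\{10\le|x|\le12\}$, and set
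\begin{gather*}
\Gamma^2=\int\omega|\nabla u(T)|^2+\int\phi|\nabla z(T)|^2,\\
\Psi=\|\nabla z\|_{L^\infty L^2(\Omega_9)}+\|\varphi\nabla z\|_{L^2H^{1/2}}.
\end{gather*}
Since $\theta(T)=1$, \eqref{rem} gives
\begin{equation}\label{final}
\|\nabla z(T)\|_{L^2(\Omega_8)}+\|u(T)\|_{H^1(B_{12})}\lesssim\Gamma+\Lambda.
\end{equation}
On $\Omega_8$ we have $\cL\nabla z=-V\nabla z-z\nabla V$. By \eqref{Vsmall} and \eqref{sob}, Lemma~\ref{obs} applies to $\nabla z$ with $k=8$. Here $z(0)=0$, and $\|\nabla z\|_{L^1L^2(\Omega_8)}\lesssim T(\Psi+\Lambda)$ by \eqref{rem}. Since $T$ is small,
\begin{equation}\label{Psi}
\Psi\lesssim\Gamma+\Lambda.
\end{equation}

\textbf{Step 4: two virial estimates.}
First take a radial $a\in C_c^\infty(B_{12})$ which vanishes on $B_3$, is convex on $B_{11}$, and satisfies $\nabla^2a\ge\mathrm{Id}$ on $B_{11}\setminus B_4$. The double integral in \eqref{vir} is then $O(\|V\|_{L^\infty(\Omega_3)})$. Multiply \eqref{vir} by $\theta$ and integrate by parts in time. By \eqref{final}, the boundary term $I_a'(T)$ is $O(\Gamma+\Lambda)$. Hence
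\[
T\Lambda^2\lesssim T^{-1}+\Gamma+\Lambda+\int_0^T\theta\|\varphi\nabla u\|_{L^2}^2\,dt.
\]
By Step 1, \eqref{rem} and \eqref{Psi}, the last integral is at most
\[
\|\theta\varphi\nabla u\|_{L^2H^{1/2}}\|\varphi\nabla u\|_{L^2H^{-1/2}}\lesssim\Gamma+\Lambda.
\]
Therefore
\begin{equation}\label{Lam}
\Lambda^2\lesssim T^{-2}+T^{-1}\Gamma.
\end{equation}

Next define the localized energy
\[
e=\frac12\int\omega|\nabla u|^2-\mathcal P,\qquad
\mathcal P=\frac14\iint\frac{1-\phi(x)\phi(y)}{|x-y|^2}\rho(x)\rho(y).
\]
Take $a\in C_c^\infty(B_{12})$ equal to $|x|^2$ on $B_{11}$. By \eqref{vir},
\[
I_a''=16e+O\big(1+\|V\|_{L^\infty(\Omega_3)}+\|\nabla u\|^2_{L^2(10<|x|<12)}\big).
\]
The function $(\theta^2)'$ is supported inside $(0,T)$, and $|(\theta^2)'|\lesssim\theta/T$. Two integrations by parts give
\begin{equation}\label{avge}
\Big|\int_0^T(\theta^2)'e\,dt\Big|\lesssim\Lambda^2.
\end{equation}

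\textbf{Step 5: the energy flux.}
The quadratic form $\mathcal F(\psi)=\sum_k\int\nabla\phi\cdot j_{\partial_k\psi}$ is bounded with respect to $\|\varphi\nabla\psi\|_{H^{1/2}}$. If $\cL_V\psi=0$, then
\[
\partial_t|\psi|^2=-2\operatorname{div}j_\psi,\qquad
\tfrac12\partial_t|\nabla\psi|^2=-\sum_k\operatorname{div}j_{\partial_k\psi}+\nabla V\cdot j_\psi.
\]
The first identity gives $\mathcal P'=\int\nabla\big(\omega V+\phi\,K*(\omega\rho)\big)\cdot j_u$. Hence
\begin{gather*}
e'=-\mathcal F(u)-\mathcal N,\qquad\mathcal N=\int\Big(\phi\,\nabla K*(\omega\rho)+\big(K*(\phi\rho)\big)\nabla\omega\Big)\cdot j_u,\\
\frac12\frac d{dt}\int\phi|\nabla z|^2=\mathcal F(z)+\int\phi\nabla V\cdot j_z.
\end{gather*}
These identities, and \eqref{vir}, are justified by mollifying $\nabla u$, $\nabla z$ and $K$ in space. The limits can be taken because of \eqref{qual} and the fact that $[V]<\infty$ on $[T/2,T]$. Integrating $(\theta^2e)'$ and adding the identity for $z$, we obtain
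\begin{align}\label{balance}
\tfrac12\Gamma^2={}&\mathcal P(T)+\int_0^T(\theta^2)'e\,dt+\int_0^T\big(\mathcal F(z)-\mathcal F(z+\mathcal R)\big)\,dt\\
&-\int_0^T\theta^2\mathcal N\,dt+\int_0^T\!\!\int\phi\nabla V\cdot j_z\,dx\,dt.\notag
\end{align}

\textbf{The flux term.}
By \eqref{rem} and \eqref{Psi}, it is $O(\Lambda(\Gamma+\Lambda))$.

\textbf{The nonlinear terms.}
By \eqref{Vsmall} and \eqref{sob}, the last term of \eqref{balance} is $O(\eta^2\Psi^2)$. For $\mathcal N$, note that $\|\theta\langle x\rangle^{-1}\nabla u\|_{L^\infty L^2(\Omega_9)}\lesssim\Psi+\Lambda$. On $\Omega_{12}$ we use $|\nabla K*(\omega\rho)|\lesssim|x|^{-3}$. On $\{10<|x|<12\}$ we use \eqref{Vsmall} and Sobolev's inequality. This gives
\[
\int_0^T\theta^2|\mathcal N|\,dt\lesssim\eta^2(\Psi+\Lambda)^2.
\]

\textbf{The potential energy.}
We have $\mathcal P(T)\lesssim1+\|u(T)\|^4_{L^{2d/(d-1)}(B_{12})}$. Split $u(T)$ at height $LT^{-d/2}$. The bounded part contributes $O(L^{4/d}T^{-2})$. By \eqref{h3} and \eqref{final}, the other part contributes
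\[
\lesssim\eta^2\|u(T)\|^2_{L^{2^*}(B_{12})}\lesssim\eta^2(\Gamma+\Lambda)^2.
\]

Inserting these bounds and \eqref{avge} in \eqref{balance}, we find
\[
\Gamma^2\lesssim\eta^2\Gamma^2+\Lambda\Gamma+\Lambda^2+L^{4/d}T^{-2}.
\]
For small $\eta$, this and \eqref{Lam} give $\Gamma^2\lesssim T^{-1}\Gamma+L^{4/d}T^{-2}$. Thus $\Gamma\lesssim_LT^{-1}$.
\end{proof}

\section{Proof of the main results}\label{S7}

\begin{proof}[Proof of Theorem~\ref{main2}]
By Proposition~\ref{H1}, to prove \eqref{id} it remains to show that $\mathcal V(u)<\infty$ implies $u_0\in H^1$. Let $\eta$ be as in Theorem~\ref{local}. By Chebyshev's inequality for large times, and continuity in $L^2$ for bounded times, there is $A\ge1$ such that
\[
\mathcal V(u)\le A^2,\qquad\|u(s)\|_{L^2(\Omega_{A(1+s)})}\le\eta\quad\text{for all }s\ge0.
\]
Choose $L\ge1$ with $\|u_0\|_{L^2(\{|u_0|>L\})}\le\eta$. For large $\tau$, put $u_\tau(s)=u(s-\tau)$ and
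\[
\tilde u(t,x)=A^{d/2}(\mathcal Cu_\tau)(A^2t,Ax),\qquad0<t\le T:=\frac1{A^2\tau}.
\]
With $s=1/(A^2t)$ we have $|\tilde u(t,x)|=(As)^{d/2}|u(s-\tau,Asx)|$. Hence $\tilde u$ satisfies \eqref{h1}--\eqref{h3}. Moreover,
\[
\overline{\tilde u(T,x)}=(A\tau)^{d/2}\big(e^{-i|\cdot|^2/(4\tau)}u_0\big)(A\tau x).
\]
Theorem~\ref{local} therefore gives
\[
\big\|\nabla\big(e^{-i|x|^2/(4\tau)}u_0\big)\big\|_{L^2(B_{10A\tau})}\lesssim_L\frac1{A\tau T}=A.
\]
Letting $\tau\to\infty$, we obtain $\nabla u_0\in L^2$.

If $u$ is a solution on $[0,T)$ with $T<\infty$, then
\begin{equation}\label{Phi}
\Phi(s,y)=s^{-d/2}e^{i|y|^2/(4s)}u\Big(T-\frac1s,\frac ys\Big)
\end{equation}
is a solution on $[1/T,\infty)$, and $E(\Phi(1/T))=T^2E(e^{i|x|^2/(4T)}u_0)$. The left side of \eqref{id2} is $\mathcal V(\Phi)$, so \eqref{id2} follows from \eqref{id}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
If $T=\infty$, define $\Phi$ by the formula in (1). If $T<\infty$, translate $x_0$ to the origin and define $\Phi$ by \eqref{Phi}, which is equivalent to the formula in (2). In both cases, $u$ concentrates at $\xi$ or $x_0$ exactly when $\int_{|y|>\varepsilon s}|\Phi(s)|^2\,dy\to0$ for every $\varepsilon>0$. This is the condition $\mathcal V(\Phi)=0$. By Theorem~\ref{main2}, it holds if and only if $\Phi\in H^1$ and $E(\Phi)=0$.
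\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(1) The vector $\xi$ or $x_0$ is unique, so it is fixed by $\mathcal G$. Hence $\Phi(t)\in\mathcal S$, and $M(u)\ge M_{\mathcal S}$. Suppose that equality holds. No $f\in\mathcal S\cap H^1$ of mass $M_{\mathcal S}$ has negative energy, since otherwise so would $cf$ for some $c<1$. Thus, at any time $t_0$, the function $\Phi_0=\Phi(t_0)$ minimizes $E$ in $\mathcal S$ at fixed mass. The map $f\mapsto\Delta f+(K*|f|^2)f$ respects the symmetry, so
\[
\Delta\Phi_0+(K*|\Phi_0|^2)\Phi_0=\mu\Phi_0
\]
for some real $\mu$. By uniqueness, $\Phi(t)=e^{i\mu(t-t_0)}\Phi_0$.

(2) Let $N(t)$ and $x(t)$ be the frequency scale and the spatial center. Since $|u(t)|$ is even, $N(t)|x(t)|$ is bounded, and we may take $x(t)=0$. By compactness and the local theory, the solution exists on an interval of length comparable to $N(t)^{-2}$ on each side of $t$, and its frequency scale there is comparable to $N(t)$; see \cite{KV}. Hence $N(t)\gtrsim(T-t)^{-1/2}$ if $T<\infty$, and $N(t)\gtrsim(1+t)^{-1/2}$ if $T=\infty$. In both cases $u$ concentrates, with $x_0=0$ or $\xi=0$.
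\end{proof}

\begin{thebibliography}{99}
\bibitem{CK} M. Christ and A. Kiselev, Maximal functions associated to filtrations, J. Funct. Anal. 179 (2001).
\bibitem{CS} P. Constantin and J.-C. Saut, Local smoothing properties of dispersive equations, J. Amer. Math. Soc. 1 (1988).
\bibitem{Dodson} B. Dodson, A determination of the blowup solutions to the focusing NLS with mass equal to the mass of the soliton, Ann. PDE 9 (2023).
\bibitem{Enss} V. Enss, Asymptotic completeness for quantum mechanical potential scattering I, Comm. Math. Phys. 61 (1978).
\bibitem{FLZ} S. Fan, G.-D. Li, and J. Zhang, Symmetry, uniqueness and nondegeneracy of positive solutions of the Choquard equation, arXiv:2611.02980.
\bibitem{Gia} M. Giaquinta, Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems, Princeton University Press, 1983.
\bibitem{GSW} J. G\'omez, T. Schmid, and Y. Wu, Multisoliton solutions and blow up for the $L^2$-critical Hartree equation, arXiv:2501.18398.
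\bibitem{GY} G. Gu and Z. Yang, Ground state uniqueness and quantitative stability for the mass-critical Hartree equation, arXiv:2611.01013.
\bibitem{Hor} L. H\"ormander, Oscillatory integrals and multipliers on $FL^p$, Ark. Mat. 11 (1973).
\bibitem{Kato} T. Kato, An $L^{q,r}$-theory for nonlinear Schr\"odinger equations, Adv. Stud. Pure Math. 23 (1994).
\bibitem{KT} M. Keel and T. Tao, Endpoint Strichartz estimates, Amer. J. Math. 120 (1998).
\bibitem{KPV} C. Kenig, G. Ponce, and L. Vega, Small solutions to nonlinear Schr\"odinger equations, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 10 (1993).
\bibitem{KLVZ} R. Killip, D. Li, M. Vi\c san, and X. Zhang, Characterization of minimal-mass blowup solutions to the focusing mass-critical NLS, SIAM J. Math. Anal. 41 (2009).
\bibitem{KV} R. Killip and M. Vi\c san, Nonlinear Schr\"odinger equations at critical regularity, Clay Math. Proc. 17 (2013).
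\bibitem{LZ} D. Li and X. Zhang, On the classification of minimal mass blowup solutions of the focusing mass-critical Hartree equation, Adv. Math. 220 (2009).
\bibitem{Liu} X. Liu, Finite-time blowup for the focusing mass-critical NLS with negative energy, arXiv:2612.38282.
\bibitem{MMRZ} Z. Ma, C. Miao, M. Rosenzweig, and J. Zheng, Global well-posedness and scattering for mass-critical Hartree equation, arXiv:2609.28454.
\bibitem{MMZ} Z. Ma, C. Miao, and J. Zheng, Classification of minimal-mass blowup solutions to the mass-critical Hartree equation at the $L^2$-critical level, arXiv:2610.15460.
\bibitem{Merle} F. Merle, Determination of blow-up solutions with minimal mass for nonlinear Schr\"odinger equations with critical power, Duke Math. J. 69 (1993).
\bibitem{MR} F. Merle and P. Rapha\"el, On universality of blow-up profile for $L^2$ critical nonlinear Schr\"odinger equation, Invent. Math. 156 (2004).
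\bibitem{MXZ} C. Miao, G. Xu, and L. Zhao, On the blow-up phenomenon for the mass-critical focusing Hartree equation in $\R^4$, Colloq. Math. 119 (2010).
\bibitem{NT} H. Nawa and M. Tsutsumi, On blowup for the pseudo-conformally invariant nonlinear Schr\"odinger equation II, Comm. Pure Appl. Math. 51 (1998).
\bibitem{OT} T. Ogawa and Y. Tsutsumi, Blow-up of $H^1$ solution for the nonlinear Schr\"odinger equation, J. Differential Equations 92 (1991).
\bibitem{Zhang} L. Zhang, Mass decomposition at finite-time blow-up for the focusing mass-critical nonlinear Schr\"odinger equation, arXiv:2612.14629.
\end{thebibliography}

\end{document}
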